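\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Entropy bound for k-essence and relativistic matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive a nonperturbative lower bound on the thermal pressure and
entropy of relativistic matter. Consider a local quantum field theory at
fixed chemical potential, with a homogeneous, isotropic and clustering
ground state in which $\rho+p>0$. We prove that its thermal pressure at
low temperature is asymptotically at least that of a free boson gas with
$c^{-3}$ degrees of freedom. Here $c$ is the speed of sound, defined by
the exact response of the stress to a compression, and locality implies
$c\leq 1$. No Lagrangian, weak coupling, broken internal symmetry or
quasiparticle description is assumed. The bound coincides with the
one-loop pressure of purely kinetic k-essence, and a free massless field
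attains it exactly. Thus every such medium carries at least one full
bosonic degree of freedom. Under the same assumptions there are no
equilibrium states of phantom type.
\end{abstract}

\section{Introduction}

Many authors \cite{lim,gonz,per} have assigned an entropy to dark energy
by regarding it as a fluid in equilibrium. Bili\'c \cite{bil} examined
this question in field theory, for a purely kinetic {\em k-essence}
\cite{arm} at temperature $T$ and chemical potential $\mu$. He found that
the entropy is nonnegative and comes entirely from the fluctuations about
the condensate. In the quadratic approximation these form a free boson
gas with $c_s^{-3}$ degrees of freedom, where $c_s$ is the speed of
sound. Since purely kinetic k-essence is the effective theory of a
relativistic superfluid \cite{son}, this gas is the phonon gas of Carter
and Langlois \cite{car}, later rederived and generalized in \cite{kou}.
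Green's function arguments that interactions leave the leading term
unchanged are known for nonrelativistic Bose liquids \cite{got}. For
relativistic massless bosons, sign conditions on the perturbative
corrections were recently obtained in \cite{che}. Our goal here is to
show that the free gas of \cite{bil} is a lower bound for relativistic
matter in general.

The results just mentioned all rest on a description in terms of phonons
or other particles. Much less is known without it. Alberte and Nicolis
\cite{alb} proved a Goldstone theorem for boosts: a medium with
$\rho+p\neq0$ has gapless excitations, although these need not be
particles. Komargodski, Mezei, Pal and Raviv-Moshe \cite{kom} argued that
infinitely many levels must then approach the ground state as the volume
grows. These statements do not say how many states are thermally
accessible, and we know of no general bound on that number.

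We will show that any ground state with $\rho+p>0$, subject to the
assumptions of section \ref{matter}, satisfies
\begin{equation}
\liminf_{T\to0}\frac{p(T,\mu)-p(0,\mu)}{T^4}\;\geq\;
\frac{\pi^2}{90\,c^3}\;\geq\;\frac{\pi^2}{90}\, .
\label{main}
\end{equation}
The speed $c$ is defined by the exact stress response of the ground state
and equals $c_s$ for a barotropic fluid. If $c=0$, the left-hand side is
infinite. The constant $\pi^2/90$ cannot be improved. Hence the
inequality $S\geq0$ of \cite{bil} is replaced by a sharp quantitative
one, valid at any coupling and in particular for any completion of
k-essence that meets our assumptions.

The proof is variational, and it uses several ideas that are not ours.
Trial states made from density fluctuations go back to Feynman
\cite{fey}. Long-wavelength fluctuations were treated as canonical
variables in \cite{god,mic}. The sum rule that normalizes these variables
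is the one of \cite{alb,kom}. The entropy is estimated with the minimum
output entropy theorem for Gaussian channels \cite{ghg,ghm}. We combine
these to construct, from the energy-momentum tensor alone, a state with
the entropy and the energy of a phonon gas.

Section \ref{matter} recalls the k-essence result and lists our
assumptions. In section \ref{sound} we define $c$ and show that
$\rho+p\geq0$ and $c\leq1$. The variables that play the role of phonons
are constructed in section \ref{collective}. In section \ref{thermal} we
derive (\ref{main}) and the resulting bounds on the entropy, and compare
them with examples. Section \ref{conclusion} contains our conclusions.

\section{K-essence and general matter}
\label{matter}

We work in flat spacetime with signature $(+,-,-,-)$ and set $\hbar$,
$k_B$ and the speed of light to one. A purely kinetic k-essence has a
Lagrangian ${\cal L}(X)$ with $X=g^{\mu\nu}\theta_{,\mu}\theta_{,\nu}$.
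Its condensate $\theta\propto\mu t$ has
\begin{equation}
p={\cal L},\qquad \rho+p=2X{\cal L}_X,\qquad c_s^2=\frac{p_X}{\rho_X}\, .
\label{eos}
\end{equation}
Small fluctuations $\varphi$ of $\theta$ are governed by
\begin{equation}
{\cal L}_2={\cal L}_X\left[c_s^{-2}\dot\varphi^2-(\nabla\varphi)^2\right],
\label{quad}
\end{equation}
and contribute the pressure \cite{bil,car,kou}
\begin{equation}
p_{\rm th}=-T\int\frac{d^3k}{(2\pi)^3}\ln\left(1-e^{-c_sk/T}\right)
=\frac{\pi^2T^4}{90\,c_s^3}\, .
\label{free}
\end{equation}
(The numerical prefactor printed in \cite{bil} differs from the value of
this integral. We use the value given in \cite{car,kou}.)

We now give up the Lagrangian. Consider a quantum field theory with
Hamiltonian $H$ and conserved charge $N$, and put $K=H-\mu N$. We make
three assumptions of the usual kind \cite{haag}.

\medskip\noindent
{\bf A.} {\em Locality and covariance.} There is a symmetric, conserved
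energy-momentum tensor $T^{\mu\nu}$ which commutes with $N$. Its moments
generate the Poincar\'e transformations of local operators. Its
components, smeared with real test functions, are self-adjoint. They and
their bounded functions commute at spacelike separation.

\medskip\noindent
{\bf B.} {\em Thermodynamic limit.} The theory can be placed in a
periodic cube of volume $V$ without changing its local operators or their
local dynamics. With $E_V$ the lowest eigenvalue of $K$, the limit
\begin{equation}
p_{\rm th}(T)\equiv p(T,\mu)-p(0,\mu)
=\lim_{V\to\infty}\frac{T}{V}\ln{\rm Tr}\,e^{-(K-E_V)/T}
\label{pth}
\end{equation}
exists. Translation invariant ground states $\varrho_V$, which may be
mixed, converge on local operators to a homogeneous and isotropic state
$\langle\,\cdot\,\rangle$. In this state the correlation functions of the
smeared $T^{\mu\nu}$ are finite, and are bounded as functions of the
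spatial positions for times in a bounded range.

\medskip\noindent
{\bf C.} {\em Clustering.} If $b$ is a {\em local polynomial}, i.e., a
polynomial in components of $T^{\mu\nu}$ smeared over a bounded region,
then $\langle b^\dagger(\vec x)b(0)\rangle\to|\langle b\rangle|^2$ as
$|\vec x|\to\infty$. No rate is required.

\medskip
We represent the limiting state by a vector $\Omega$ and write
\begin{equation}
\langle T^{\mu\nu}\rangle={\rm diag}(\rho,p,p,p),\qquad h=\rho+p\, .
\end{equation}
Because $N$ commutes with $T^{\mu\nu}$, the operators $H$ and $K$ generate
the same time evolution on all observables of the theory that we use.

From now on $T^{\mu\nu}$ is understood to be smeared with a fixed smooth,
real, rotationally invariant function of compact support and unit
integral. This preserves the conservation law and the total energy and
momentum. We also fix an arbitrary unit of length.

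\section{Speed of sound}
\label{sound}

The only correlation function that we need explicitly is
\begin{equation}
G(t,k)=i\int d^3x\,e^{-ikx^3}
\left\langle[T^{00}(t,\vec x),T^{00}(0)]\right\rangle .
\label{G}
\end{equation}
The integrand is smooth and vanishes for $|\vec x|>|t|+R_0$, where $R_0$
depends on the smearing. Hence $G$ is an entire function of $k$ of
exponential type at most $|t|+R_0$. By isotropy it is even in $k$. By the
antisymmetry of the commutator it is then odd in $t$, and it is real for
real $k$.

Let $b=\int d^3x\,fT^{00}$ with real $f$. In a ground state,
$i\langle[\dot b(t),b]\rangle$ is the cosine transform of a positive
measure, namely the transition probabilities weighted by twice the
excitation energy $E$. The same holds in a Gibbs state, where the weights
acquire the positive factor $1-e^{-E/T}$. On the other hand, this
quantity is the integral of $|\hat f(\vec k)|^2\dot G(t,|\vec k|)$ over
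$d^3k/(2\pi)^3$. Concentrating $\hat f$ near $\pm\vec k$, we find that
$\dot G$, and with it $-\partial_t^3G$, is a positive definite function
of $t$ for every real $k$. In particular,
\begin{equation}
|\dot G(t,k)|\leq\dot G(0,k).
\label{pos}
\end{equation}

Next we expand in $k$. Energy conservation gives
\begin{equation}
\dot G(t,k)=k\int d^3x\,e^{-ikx^3}
\left\langle[T^{03}(t,\vec x),T^{00}(0)]\right\rangle .
\end{equation}
The term of order $k$ vanishes since the state is stationary. The term of
order $k^2$ is $-ik^2\langle[B,T^{03}(t,0)]\rangle$, where
$B=\int d^3x\,x^3T^{00}$ generates a boost. The transformation law of a
tensor yields
$i\langle[B,T^{03}]\rangle=-\langle T^{00}+T^{33}\rangle=-h$. This is the
sum rule of \cite{alb,kom}. Therefore
\begin{equation}
\dot G(t,k)=hk^2-\gamma(t)k^4+O(k^6),\qquad
-\partial_t^3G(t,k)=M(t)k^4+O(k^6),
\label{exp}
\end{equation}
where $\gamma$ is even and $M=\ddot\gamma$.

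Comparing (\ref{exp}) with (\ref{pos}) we obtain
\begin{equation}
\rho+p\geq0 .
\label{nec}
\end{equation}
The argument applies equally to homogeneous and isotropic Gibbs states at
$T>0$. It expresses the known connection between violation of the null
energy condition and instability \cite{dub,bun,saw}. For the phantom
condensates considered in \cite{bil} one has ${\cal L}_X<0$, so the
Hamiltonian of (\ref{quad}) is not bounded below. The entropy assigned to
them is formally positive, but by (\ref{nec}) it is not the entropy of a
Gibbs state. In the rest of the paper we assume $h>0$.

As a limit of positive definite functions, $M(t)$ is positive definite.
We may thus write it in terms of a finite positive measure $\lambda$ and
define $c\geq0$ by
\begin{equation}
M(t)=\int_{[0,\infty)}\cos(Et)\,d\lambda(E),\qquad
hc^2=\lambda(\{0\})=\lim_{t\to\infty}\frac1t\int_0^tM(t')\,dt' .
\label{c}
\end{equation}

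To interpret this definition, consider the generator of a uniform
compression along the third axis,
\begin{equation}
D=\int d^3x\,x^3\,T^{03}=\frac12\int d^3x\,(x^3)^2\,\partial_tT^{00}.
\end{equation}
Insert $\partial_t^2T^{00}=\partial_i\partial_jT^{ij}$ in the third time
derivative of (\ref{G}). The leading coefficients in (\ref{exp}) then
become
\begin{equation}
h=i\langle[T^{00}(t,0),D]\rangle,\qquad
M(t)=i\langle[T^{33}(t,0),D]\rangle .
\end{equation}
These are the linear responses of the energy density and of the
longitudinal stress to the compression. Consequently
\begin{equation}
c^2=\frac{\overline{\delta T^{33}}}{\delta T^{00}}\, ,
\label{resp}
\end{equation}
where the line denotes the average over long times. If the stress relaxes
to $p(\rho)\delta^{ij}$, as in a barotropic fluid, then
$c^2=dp/d\rho=c_s^2$. For k-essence one may check this directly:
(\ref{quad}) and $\delta T^{00}=2\sqrt X\rho_X\dot\varphi$ give
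$\dot G=hk^2\cos(c_skt)$ at long wavelengths. The definition (\ref{c}),
however, makes sense whether or not $G$ has a sound pole.

We now show that $c\leq1$. Causality bounds on dispersion relations are
known \cite{hel,cre}, but we have not assumed a dispersion relation, so
we give a direct argument. For $R>0$ put
\begin{equation}
\Phi(k)=\frac{\dot G(t,k)}{hk^2}\,\frac{\sin Rk}{Rk}\, .
\end{equation}
This function is entire, of exponential type at most $|t|+R_0+R$. By
(\ref{pos}), on the real axis it is bounded by
\begin{equation}
m_R=\sup_k\frac{\dot G(0,k)}{hk^2}\left|\frac{\sin Rk}{Rk}\right| .
\end{equation}
The first factor is bounded and tends to 1 as $k\to0$, so $m_R\to1$ as
$R\to\infty$. Bernstein's inequality \cite{boas} states that an entire
function of exponential type at most $a$, bounded by $m$ on the real
axis, has its derivative bounded there by $am$. Applying it twice we find
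\begin{equation}
|\Phi''(0)|=\left|\frac{2\gamma(t)}{h}+\frac{R^2}{3}\right|
\leq(|t|+R_0+R)^2\,m_R\, .
\label{bern}
\end{equation}
From (\ref{c}) it follows that
\begin{equation}
\frac{2[\gamma(t)-\gamma(0)]}{t^2}
=\int\frac{2(1-\cos Et)}{E^2t^2}\,d\lambda(E)\longrightarrow hc^2
\qquad(t\to\infty).
\end{equation}
We divide (\ref{bern}) by $t^2$ and let first $t$ and then $R$ tend to
infinity. The result is
\begin{equation}
c\leq1 .
\label{causal}
\end{equation}

\section{Collective variables}
\label{collective}

In this section we construct unitary operators which are localized in a
cube of large side $L$ and act approximately as displacements of harmonic
oscillators.

\subsection{Modes}

Fix $\bar c>c$ and $\delta>0$. Let $\eta_1\geq0$ be a smooth function of
compact support and unit integral, put $\eta(t)=\eta_1(t/\tau)/\tau$, and
define
\begin{equation}
\bar T^{\mu\nu}(\vec x)=\int dt\,\eta(t)\,T^{\mu\nu}(t,\vec x).
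\end{equation}
The function $\bar G$ built from $\bar T^{00}$ obeys (\ref{exp}) with the
same $h$ and with $M(0)$ replaced by
$\bar M=\int|\hat\eta_1(\tau E)|^2d\lambda(E)$. Since $\bar M\to hc^2$ as
$\tau\to\infty$, we can fix $\tau$ so that
\begin{equation}
\bar M\leq h\bar c^{\,2}.
\label{Mbar}
\end{equation}
The time $\tau$ stays fixed when $L\to\infty$.

We also need localized mode functions. Choose a smooth real $\zeta$,
supported in a cube of side $1+\delta$, with
$\sum_{\vec m\in\mathbb Z^3}\zeta^2(\vec x+\vec m)=1$. Let $w$ be a real
trigonometric polynomial of period 1 and zero mean, with wave numbers at
most $k$, and let $\|\cdot\|$ denote the $L^2$ norm over one period. The
integral of $\nabla\zeta^2\cdot\nabla w^2$ vanishes by periodicity, so
\begin{equation}
\int|\nabla(\zeta w)|^2\geq\|\nabla w\|^2 .
\end{equation}
The Leibniz rule and $2\pi\|w\|\leq\|\nabla w\|$ give
\begin{equation}
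\left(\int|\nabla^2(\zeta w)|^2\right)^{1/2}\leq(k+C_\delta)\|\nabla w\| ,
\end{equation}
where $C_\delta$ depends only on $\zeta$.

Let $\vec k_1,\dots,\vec k_I$ be the nonzero vectors of $2\pi\mathbb Z^3$
inside some ball, ordered by length. The corresponding functions
$\zeta w$ form a real space of dimension $I$. In it we choose a basis
$u_a$ such that
\begin{equation}
h\int\nabla u_a\cdot\nabla u_b=\delta_{ab},\qquad
h\int\nabla^2u_a\,\nabla^2u_b=\kappa_a^2\,\delta_{ab},
\label{modes}
\end{equation}
with $\kappa_a$ in increasing order. By the two inequalities above and
the min-max principle,
\begin{equation}
0<\omega_a\equiv\bar c\,\kappa_a\leq\bar c\,(|\vec k_a|+C_\delta).
\label{omega}
\end{equation}

To each point $z=(q_1,\dots,q_I,r_1,\dots,r_I)$ of $\mathbb R^{2I}$ we
assign the functions
\begin{equation}
f=\sum_a\omega_a^{1/2}q_au_a,\qquad
\chi=\sum_a\omega_a^{-1/2}r_au_a,\qquad
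\xi_0=f,\qquad\xi_i=\partial_i\chi,
\end{equation}
and the Hermitian operator
\begin{equation}
A(z)=\frac1L\int d^3x\,\xi_\nu(\vec x/L)\,\bar T^{0\nu}(\vec x).
\label{A}
\end{equation}
By energy conservation this may also be written as
\begin{equation}
A(z)=\int d^3x\left[\frac1Lf(\vec x/L)\,\bar T^{00}
+\chi(\vec x/L)\,\partial_t\bar T^{00}\right].
\label{A2}
\end{equation}

\subsection{Commutators}

The commutator of $\partial_t^j\bar T^{00}$ with
$\partial_t^l\bar T^{00}$, multiplied by $i$, has an expectation value
whose Fourier transform is $(-1)^l\partial_t^{j+l}\bar G(0,k)$. This
vanishes for even $j+l$. Hence (\ref{A2}), (\ref{exp}) and (\ref{modes})
yield, as $L\to\infty$,
\begin{align}
i\langle[A(z),A(z')]\rangle&\longrightarrow
h\int(\nabla\chi\cdot\nabla f'-\nabla f\cdot\nabla\chi')\nonumber\\
&=\sum_a(r_aq_a'-q_ar_a')\equiv\sigma(z,z').
\label{sigma}
\end{align}
Similarly, using $\langle[A,[K,A]]\rangle=i\langle[\dot A,A]\rangle$ and
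(\ref{Mbar}),
\begin{align}
\frac L2\langle[A(z),[K,A(z)]]\rangle&\longrightarrow
\frac12\int\left[h(\nabla f)^2+\bar M(\nabla^2\chi)^2\right]\nonumber\\
&\leq\frac12\sum_a\omega_a(q_a^2+r_a^2)\equiv{\cal E}(z).
\label{E}
\end{align}
These are the symplectic form and the energy of $I$ oscillators with
frequencies $\omega_a/L$.

So far we have only expectation values. To control the operators
themselves, we write ${\cal O}(L^{-j})$ for a finite sum of terms
\begin{equation}
L^{-j-3}\int d^3x\,d^3y_1\cdots d^3y_m\;F\;
\bar T(\vec x)\bar T(\vec x+\vec y_1)\cdots\bar T(\vec x+\vec y_m),
\qquad m\geq0 .
\label{order}
\end{equation}
Here each $\bar T$ is a component of $\bar T^{\mu\nu}$ or one of its
derivatives. The function $F$ is bounded uniformly in $L$ and vanishes
unless $|\vec x|\leq CL$ and all $|\vec y_i|\leq C$, for a constant $C$.
By assumption B, such an operator applied to $\Omega$ has norm
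$O(L^{-j})$.

For a local polynomial $b$, locality and the Taylor expansion of
$\xi_\nu$ give
\begin{equation}
i[A,b(\vec x)]=\frac1L\,\xi_\nu(\vec x/L)\,\partial^\nu b(\vec x)
+\frac1{L^2}\,(\partial_i\xi_\nu)(\vec x/L)\,b^{i\nu}(\vec x)+\dots
\label{taylor}
\end{equation}
Here $b^{i\nu}(\vec x)=i\int d^3y\,y^i[\bar T^{0\nu}(\vec x+\vec y),b(\vec x)]$
is again a local polynomial, and the remainder carries a factor $L^{-3}$.
The first term has zero expectation value, because the state is invariant
under space and time translations. Therefore
\begin{equation}
[A,{\cal O}(L^{-j})]={\cal O}(L^{-j-1}),\qquad
\langle[A,{\cal O}(L^{-j})]\rangle=O(L^{-j-2}).
\label{rules}
\end{equation}

We draw two consequences. First, the conservation law gives
\begin{equation}
i[K,A]=\frac1{L^2}\int d^3x\,(\partial_i\xi_\nu)(\vec x/L)\,\bar T^{i\nu}
={\cal O}(L).
\end{equation}
By (\ref{rules}), a nested commutator with $j\geq2$ factors $A$, each
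with its own argument, obeys
\begin{equation}
\langle[A,\dots[A,[A,K]]\dots]\rangle=O(L^{1-j}).
\label{nested}
\end{equation}

Second, consider $i[A(z),A(z')]$. The first term of (\ref{taylor})
contributes
$L^{-2}\int d^3x\,\xi'_\mu\,\xi_\nu\,\partial^\nu\bar T^{0\mu}$. For
spatial $\nu$ the operator $\partial^\nu\bar T^{0\mu}$ is a spatial
derivative, and for $\nu=0$ it is one by the conservation law. An
integration by parts then supplies another factor $1/L$. Together with
the second term of (\ref{taylor}) this yields
\begin{equation}
i[A(z),A(z')]=\sum_l\frac1{L^3}\int d^3x\,F_l(\vec x/L)\,b_l(\vec x)
+{\cal O}(L^{-1}).
\label{average}
\end{equation}
The sum is finite, and both the functions $F_l$ and the local polynomials
$b_l$ are independent of $L$. The commutator is thus a spatial average of
local operators. By assumption C and dominated convergence its variance
tends to zero, and with (\ref{sigma}) we obtain
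\begin{equation}
\big\|\big(i[A(z),A(z')]-\sigma(z,z')\big)\Omega\big\|\longrightarrow0 .
\label{lln}
\end{equation}
This is the only place where clustering is used.

\subsection{Finite displacements}

The operators $A(z)$ are unbounded, and we truncate them before
exponentiating. Let $\Lambda(u)=u$ for $|u|\leq L^{1/2}$ and
$\Lambda(u)=L^{1/2}\,{\rm sgn}\,u$ otherwise. Put
\begin{equation}
\tilde T^{0\nu}(\vec x)=\int dt\,\eta(t)\,
\Lambda\big(T^{0\nu}(t,\vec x)\big).
\end{equation}
This operator is local and bounded by $L^{1/2}$. Its commutator with $K$
is also local and has norm $O(L^{1/2})$, since the time derivative can be
moved onto $\eta$. We define $\tilde A(z)$ by (\ref{A}) with $\tilde T$
in place of $\bar T$, and set
\begin{equation}
U(z)=e^{i\tilde A(z)},\qquad W(z,z')=U(z)^\dagger U(z').
\end{equation}

The truncation has two properties. Below, $P$ stands for a polynomial in
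the norms of the phase space arguments, with coefficients independent of
$L$.

(a) A nested commutator of $j$ operators $\tilde A$, with or without $K$
in the innermost position, has operator norm at most $PL^{3-j/2}$.
Indeed, by locality only one of the spatial integrals runs over a volume
of order $L^3$, and each $\tilde A$ contributes a factor $L^{1/2}/L$.

(b) When such a commutator acts on $\Omega$, replacing every $\tilde A$
by $A$ causes an error smaller than any power of $1/L$, times $P$. To see
this, make the replacement one factor at a time, starting from the right.
The truncated factors on the left and the spatial integrals cost a fixed
power of $L$. The factor being replaced is estimated with
$|\Lambda(u)-u|\leq L^{-m/2}|u|^{m+1}$. It acts on a vector obtained from
$\Omega$ by untruncated fields, and all its moments in this vector are
bounded by assumption B. The integer $m$ is arbitrary.

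For bounded Hermitian $Y$, the remainder of the commutator expansion of
$e^{iY}be^{-iY}$ is bounded by the norm of the first omitted term. We use
this to expand $W^\dagger KW$ and
$W^\dagger\,i[\tilde A(z_1),\tilde A(z_2)]\,W$. We treat first the inner
conjugation and then the outer one, and keep all terms with fewer than
ten factors $\tilde A$. By (a) the remainders have norm at most
$PL^{-2}$. By (b) we may use $A$ in the finitely many terms that are
kept.

In $\langle W^\dagger KW-K\rangle$ the first-order terms vanish by
stationarity. The terms of order three and higher are $O(L^{-2})$ by
(\ref{nested}). The form $\langle[A(z),[K,A(z')]]\rangle$ is symmetric,
by the Jacobi identity and stationarity. Hence the second-order terms
combine into $\frac12\langle[A(z'-z),[K,A(z'-z)]]\rangle$, and (\ref{E})
gives
\begin{equation}
L\,\langle W^\dagger[K,W]\rangle\leq{\cal E}(z'-z)+\epsilon_LP ,
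\label{est1}
\end{equation}
where $W=W(z,z')$ and $\epsilon_L\to0$ as $L\to\infty$.

In the second expansion, the leading term is controlled by (\ref{lln}).
Every other term kept is ${\cal O}(L^{-1})$ by (\ref{average}) and
(\ref{rules}). Since $W$ is unitary, we find
\begin{equation}
\big\|\big(i[\tilde A(z_1),\tilde A(z_2)]-\sigma(z_1,z_2)\big)
W(z,z')\,\Omega\big\|\leq\epsilon_LP .
\label{est2}
\end{equation}
Both estimates hold for all values of the arguments, so they may be
integrated against Gaussian weights.

\section{Thermal pressure}
\label{thermal}

Any density matrix $\varrho$ in the periodic cube obeys the Gibbs
inequality
\begin{equation}
T\ln{\rm Tr}\,e^{-(K-E_V)/T}\geq TS(\varrho)-{\rm Tr}\,\varrho\,(K-E_V),
\label{gibbs}
\end{equation}
where $S$ is the von Neumann entropy. We will obtain $\varrho$ by
applying random displacements to the ground state.

\subsection{Trial ensemble}

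The entropy produced by a random displacement is known for exact
oscillators. The theorem of Giovannetti, Holevo and Mari
(\cite{ghm}, Theorem 1, extending \cite{ghg}) states that for a
gauge-covariant Gaussian channel on finitely many bosonic modes, no input
state has a smaller output entropy than the vacuum. We need the following
special case. Displace both canonical coordinates of mode $a$ by
independent centered Gaussian variables of variance $n_a\geq0$. This
turns the vacuum into a thermal state with occupation numbers $n_a$.
Hence, for every input state, the output has entropy at least
\begin{equation}
\sum_aS_B(n_a),\qquad S_B(n)=(n+1)\ln(n+1)-n\ln n .
\label{moe}
\end{equation}
The input may be entangled with any spectator system that has a separable
Hilbert space, since such a system can be regarded as one more mode with
$n_a=0$.

Our variables are only approximately canonical. We therefore transfer
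them to auxiliary systems in which the commutation relations are exact. A
similar device is used for approximate group representations \cite{gow}.

Pack the periodic cube with $J$ cells of side $(1+2\delta)L$, so that
$J/V\to[(1+2\delta)L]^{-3}$ as $V\to\infty$. Let $U_j(z)$ be the
translate of $U(z)$ to cell $j$. For large $L$ the operators of different
cells commute. To each cell we attach an auxiliary Hilbert space
$L^2(\mathbb R^{2I})$, on which we define
\begin{equation}
({\cal R}(y)\psi)(z)=e^{i\sigma(z,y)/2}\,\psi(z+y).
\end{equation}
These operators satisfy the exact Weyl relations
\begin{equation}
{\cal R}(y){\cal R}(y')=e^{i\sigma(y,y')/2}\,{\cal R}(y+y').
\end{equation}
By the Stone--von Neumann theorem they are the displacement operators of
$I$ bosonic modes, tensored with the identity on a spectator space.

We prepare the field in the state $\varrho_V$ and each auxiliary system
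in the pure state
\begin{equation}
\phi(z)=(2\pi\Delta^2)^{-I/2}\,e^{-z^2/4\Delta^2}.
\end{equation}
Let ${\cal U}$ be the unitary operator that acts on the field as
$\prod_jU_j(z_j)$ when the auxiliary coordinates are $z_1,\dots,z_J$. We
apply ${\cal U}$, then $\prod_j{\cal R}_j(y_j)$, and then
${\cal U}^\dagger$. Finally we average over independent centered Gaussian
vectors $y_j$ whose components $q_a$ and $r_a$ have variance $n_a$. Call
the resulting state of the whole system $\Xi$. Since ${\cal U}$ is
unitary, (\ref{moe}) gives the exact inequality
\begin{equation}
S(\Xi)\geq J\sum_aS_B(n_a).
\label{SXi}
\end{equation}

For one cell and a given $y$, this sequence of operations takes
$\phi(z)\Omega$ to
\begin{equation}
\Psi_y(z)=\phi(z+y)\,e^{i\sigma(z,y)/2}\,W(z,z+y)\,\Omega ,
\label{Psi}
\end{equation}
and likewise for any other initial vector of the field. Our trial state
$\varrho$ is the restriction of $\Xi$ to the field. According to
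(\ref{Psi}), it is the average of ${\cal W}\varrho_V{\cal W}^\dagger$,
where ${\cal W}=\prod_jW_j(z_j,z_j+y_j)$ and the vectors $z_j+y_j$ are
independent Gaussians with density $\phi^2$.

Consider first the energy. The operator $W_j^\dagger[K,W_j]$ is localized
in cell $j$, so that
\begin{equation}
{\cal W}^\dagger K{\cal W}=K+\sum_jW_j^\dagger[K,W_j].
\end{equation}
Each term of the sum is a bounded local operator whose norm grows at most
polynomially in $z_j$ and $y_j$. We may thus let $V\to\infty$ at fixed
$L$ and use (\ref{est1}). The Gaussian average of ${\cal E}(y)$ is
$\sum_a\omega_an_a$, and hence
\begin{equation}
\lim_{V\to\infty}\frac1J\,{\rm Tr}\,\varrho\,(K-E_V)
\leq\frac1L\left[\sum_a\omega_an_a+o(1)\right]\qquad(L\to\infty).
\label{energy}
\end{equation}

Next, we show that almost none of the entropy (\ref{SXi}) is left in the
auxiliary systems. The reduced state of one of them is not affected by
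the operations in the other cells, which commute with those in its own.
For $V\to\infty$ it can therefore be computed from (\ref{Psi}). The wave
function $\phi$ is the vacuum of the $2I$ annihilation operators
\begin{equation}
a_\alpha=\Delta\,\partial_\alpha+\frac{z_\alpha}{2\Delta}\, ,\qquad
\partial_\alpha=\frac{\partial}{\partial z_\alpha}\, ,
\end{equation}
and with $W=W(z,z+y)$ we have
\begin{equation}
a_\alpha\Psi_y=-\frac{y_\alpha}{2\Delta}\,\Psi_y
+\Delta\,\phi(z+y)\,\partial_\alpha\!\left(e^{i\sigma(z,y)/2}\,W\right)\Omega .
\label{aPsi}
\end{equation}
To evaluate the last term, let $e_\alpha$ be the unit vectors of
$\mathbb R^{2I}$. Duhamel's formula gives
\begin{equation}
\partial_\alpha U(z)=i\left[\tilde A(e_\alpha)+Y_\alpha(z)\right]U(z),
\end{equation}
where
\begin{equation}
Y_\alpha(z)=\int_0^1dv\,(1-v)\,U(vz)\,
i[\tilde A(z),\tilde A(e_\alpha)]\,U(vz)^\dagger .
\end{equation}
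We have no uniform bound on the fluctuations of $\tilde A(e_\alpha)$, but
this operator cancels in the derivative of $W$:
\begin{equation}
\partial_\alpha W=i\,U(z)^\dagger\left[Y_\alpha(z+y)-Y_\alpha(z)\right]U(z+y).
\end{equation}
By (\ref{est2}), on the vector $U(z+y)\Omega$ we may replace
$Y_\alpha(z')$ by $\frac12\sigma(z',e_\alpha)$ with an error
$\epsilon_LP$. Consequently
\begin{equation}
\left\|\left(\partial_\alpha W-\tfrac i2\,\sigma(y,e_\alpha)W\right)\Omega\right\|
\leq\epsilon_LP .
\end{equation}
The derivative of the phase in (\ref{aPsi}) contributes
$\frac i2\sigma(e_\alpha,y)W$, which cancels
$\frac i2\sigma(y,e_\alpha)W$. Thus the last term of (\ref{aPsi}) tends
to zero in the mean square. As $L\to\infty$, the mean value of
$a_\alpha^\dagger a_\alpha$ tends to $n_a/4\Delta^2$ for each of the two
coordinates $\alpha$ that belong to mode $a$.

An oscillator with mean occupation number $n$ has entropy at most
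$S_B(n)$. By subadditivity, $S(\Xi)$ is at most $S(\varrho)$ plus the
entropies of all the auxiliary oscillators. From (\ref{SXi}) we conclude
that
\begin{equation}
\liminf_{V\to\infty}\frac{S(\varrho)}{J}\geq
\sum_a\left[S_B(n_a)-2S_B\!\left(\frac{n_a}{4\Delta^2}\right)\right]-o(1)
\qquad(L\to\infty).
\label{entropy}
\end{equation}

\subsection{Pressure}

We now fix $\ell>0$ and choose
\begin{equation}
L=\frac\ell T\, ,\qquad n_a=\frac1{e^{\omega_a/\ell}-1}\, .
\end{equation}
With this choice the $n_a$ do not depend on $T$, and
\begin{equation}
S_B(n_a)-\frac{\omega_an_a}{\ell}=-\ln\left(1-e^{-\omega_a/\ell}\right).
\end{equation}
Insert (\ref{energy}) and (\ref{entropy}) in (\ref{gibbs}) and let
$V\to\infty$. Then let $T\to0$, i.e., $L\to\infty$, and afterwards
$\Delta\to\infty$. Using (\ref{omega}) we find
\begin{equation}
\liminf_{T\to0}\frac{p_{\rm th}}{T^4}\geq
-\frac1{(1+2\delta)^3\ell^3}\sum_{a=1}^I
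\ln\left(1-e^{-\bar c(|\vec k_a|+C_\delta)/\ell}\right).
\end{equation}
The left-hand side does not depend on $I$, $\ell$, $\delta$ or $\bar c$.
We let $I\to\infty$ and then $\ell\to\infty$. The sum over
$2\pi\mathbb Z^3$ becomes the integral in (\ref{free}), and the
right-hand side tends to $\pi^2/[90(1+2\delta)^3\bar c^{\,3}]$. Finally
we let $\delta\to0$ and $\bar c\to c$. Together with (\ref{causal}) this
gives
\begin{equation}
g_{\rm eff}\equiv\frac{90}{\pi^2}\liminf_{T\to0}\frac{p_{\rm th}}{T^4}
\;\geq\;c^{-3}\;\geq\;1 ,
\label{geff}
\end{equation}
which proves (\ref{main}).

\subsection{Entropy}

The function $p_{\rm th}(T)$ is convex and vanishes at $T=0$. The entropy
density is $s=\partial p_{\rm th}/\partial T$, with a one-sided
derivative if necessary. The thermal energy density, i.e., the density of
$K-E_V$, is $\rho_{\rm th}=Ts-p_{\rm th}$. Let $g$ be any positive number
smaller than $c^{-3}$. By (\ref{geff}), for all sufficiently small $T$,
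\begin{equation}
s=\frac{\rho_{\rm th}+p_{\rm th}}{T}\geq
\frac{\rho_{\rm th}}{T}+\frac{\pi^2g}{90}\,T^3 .
\label{s1}
\end{equation}
Minimizing the right-hand side over $T$ at fixed $\rho_{\rm th}$ we
obtain
\begin{equation}
s\geq\frac43\left(\frac{\pi^2g}{30}\right)^{1/4}\rho_{\rm th}^{3/4}.
\label{s2}
\end{equation}
The right-hand side is the entropy density of a free gas with $g$ degrees
of freedom and the same thermal energy. Hence, at a given small thermal
energy and a given speed of sound, the k-essence gas has asymptotically
the least possible entropy.

As for the dependence on temperature, (\ref{s1}) with
$\rho_{\rm th}\geq0$, and (\ref{geff}) with $p_{\rm th}=\int_0^Ts\,dT'$,
give respectively
\begin{equation}
\liminf_{T\to0}\frac{s}{T^3}\geq\frac{\pi^2}{90\,c^3}\, ,\qquad
\limsup_{T\to0}\frac{s}{T^3}\geq\frac{2\pi^2}{45\,c^3}\, .
\label{s3}
\end{equation}
In particular, whenever $s/T^3$ has a limit, finite or infinite, that
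limit is at least the k-essence value $2\pi^2/(45c^3)$. We have not shown
that the limit always exists.

\subsection{Examples}

The simplest k-essence, ${\cal L}=X/2$ with $\theta$ an angle, can be
solved exactly. With $\Pi$ the momentum conjugate to $\theta$ and
$N=\int d^3x\,\Pi$,
\begin{equation}
K=\frac12\int d^3x\left[(\Pi-\mu)^2+(\nabla\theta)^2-\mu^2\right].
\end{equation}
The ground state has $\rho=p=\mu^2/2$ and $c=1$. The zero mode and the
winding sectors do not contribute to (\ref{pth}), so
$p_{\rm th}=\pi^2T^4/90$ at every temperature. Both inequalities in
(\ref{main}) are then equalities.

For a general purely kinetic k-essence with $0<c_s\leq1$, the one-loop
pressure (\ref{free}) equals the bound. Equation (\ref{geff}) shows that
no interaction can reduce this term, provided that $c_s$ is the exact
speed (\ref{resp}). Additional gapless fields may increase it.

In a conformal theory the trace of $T^{\mu\nu}$ vanishes. If the ground
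state has no shear rigidity, (\ref{resp}) gives $c^2=1/3$, and hence
$g_{\rm eff}\geq3\sqrt3$ at any coupling. The conformal superfluid has
just this value. A degenerate gas of massless fermions has the same
equation of state but $p_{\rm th}\propto\mu^2T^2$, so its $g_{\rm eff}$
is infinite.

Finally, $c$ cannot in general be replaced by the speed
$(dp/d\rho)^{1/2}$ computed from the equation of state. In an isotropic
elastic solid, (\ref{resp}) gives the longitudinal speed $c_L$, and the
Debye theory gives $g_{\rm eff}=c_L^{-3}+2c_T^{-3}$. This stays finite
when the bulk modulus, and with it $dp/d\rho$, tends to zero at fixed
shear modulus.

\section{Conclusions}
\label{conclusion}

The free boson gas found in \cite{bil} for k-essence is a lower bound for
the thermal pressure of any relativistic medium that satisfies
assumptions A--C and has $\rho+p>0$. The proof uses only the
energy-momentum tensor. Boost invariance fixes the commutator of the
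long-wavelength energy and momentum densities, clustering makes this
commutator a number, and locality limits the energy needed to excite
these variables. No assumption about the excitation spectrum is made.

For dark energy in equilibrium there are three cases. A phantom state,
$\rho+p<0$, is excluded. For $\rho+p=0$ the bound says nothing, as it
must, since a gapped vacuum has exponentially small entropy. For
$\rho+p>0$, however small, the medium has asymptotically at least the
thermal pressure of one photon polarization, and at least $c^{-3}$ times
that pressure. Conversely, a finite $g_{\rm eff}$ implies
$g_{\rm eff}^{-1/3}\leq c\leq1$. A medium with vanishing speed of sound
therefore cannot obey a $T^3$ law with a finite coefficient.

The result is asymptotic. The temperature below which it becomes accurate
depends on the theory, and we have not estimated it. Equality has been
verified exactly for $c=1$, and only at one loop for $c<1$. We have also
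neglected gravity, so nothing is claimed about violations of the null
energy condition that rely on expansion or on a nonminimal coupling.

\end{document}
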